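\documentclass[letterpaper,DIV=15]{scrartcl}
\usepackage{amssymb,amsthm,mathtools,times}
\newcommand{\per}{\mathrm{per}}
\newcommand{\obc}{\mathrm{obc}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\LARGE Hard Rods and the Bulk Gap of a Truncated Pseudopotential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\minisec{Abstract}
We give a short, self-contained proof of the spectral gap theorems of Warzel and Young for the truncated bosonic Haldane pseudopotential, with open and with periodic boundary conditions. On the configurations that support ground states, the Hamiltonian generates a one-dimensional hard-core dynamics, whose gap follows from a maximum principle. Every other configuration is within two hops of one with electrostatic energy, and a single counting argument bounds the energy there. The resulting estimates imply the original ones and hold for every nonzero value of the hopping parameter.

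{\small\tableofcontents}

\section{Introduction}

The bosonic Laughlin wavefunction \cite{Laughlin}
\[
\Psi(z_1,\dots,z_N)\propto\prod_{j<k}(z_j-z_k)^2\,\prod_j e^{-|z_j|^2/2\ell^2}
\]
is annihilated by the contact interaction in the lowest Landau level, the simplest of Haldane's pseudopotentials \cite{Haldane}. On a cylinder, the Landau orbitals are labeled by integers. When the cylinder is thin, the leading terms of the interaction form the lattice model
\begin{equation}\label{eq:H}
H=\sum_x n_xn_{x+1}+\kappa\sum_x q_x^*q_x,\qquad q_x=a_x^2-\lambda a_{x-1}a_{x+1},\quad n_x=a_x^*a_x,
\end{equation}
with bosonic annihilation operators $a_x$ and parameters $\kappa>0$ and $\lambda\in\mathbb C\setminus\{0\}$.

Warzel and Young \cite{WY} proved that, for a range of $\lambda$ containing $|\lambda|\le 7.4$, this model has a gap that is uniform in the volume and the particle number. On a ring their bound stays positive as $\lambda\to0$, although the open chain has edge states with energy of order $|\lambda|^2$. Their work builds on the analysis of the fermionic model in \cite{NWY}. The strategy was carried back to fermions in \cite{WY2} and is reviewed in \cite{Young}. A gap for the untruncated fermionic interaction on the sphere was recently announced in \cite{OpenAI}, but that result concerns a different Hamiltonian. The purpose of this paper is to derive the theorems of \cite{WY} by a direct and elementary argument.

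\subsection{Main results}

Let $\Lambda=\{1,\dots,L\}$. The Fock space has an orthonormal basis $|\mu\rangle$ indexed by the configurations $\mu\in\mathbb N_0^\Lambda$. We treat the boundary conditions $\sharp\in\{\obc,\per\}$ together.
\begin{itemize}\itemsep0pt
\item On the open chain, the bonds are $\{x,x+1\}$ with $1\le x<L$, and hopping is centered on $\Lambda^\obc=\{2,\dots,L-1\}$. Sites outside $\Lambda$ count as empty.
\item On the ring, sites are read modulo $L$, the pair $\{L,1\}$ is also a bond, and $\Lambda^\per=\Lambda$.
\end{itemize}
Let $e(\mu)$ be the sum of $\mu_x\mu_{x+1}$ over all bonds. The Hamiltonian $H^\sharp_\Lambda$ has the energy form
\[
\langle\psi|H^\sharp_\Lambda\psi\rangle=V[\psi]+\kappa T[\psi],\qquad
V[\psi]=\sum_\mu e(\mu)|\psi(\mu)|^2,\quad T[\psi]=\sum_{x\in\Lambda^\sharp}\sum_{\nu\in\mathbb N_0^\Lambda}|(q_x\psi)(\nu)|^2,
\]
where, with $\delta_x$ denoting a single particle at $x$,
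\begin{equation}\label{eq:q}
(q_x\psi)(\nu)=\sqrt{(\nu_x+1)(\nu_x+2)}\;\psi(\nu+2\delta_x)-\lambda\sqrt{(\nu_{x-1}+1)(\nu_{x+1}+1)}\;\psi(\nu+\delta_{x-1}+\delta_{x+1}).
\end{equation}
Since the particle number is conserved, $H^\sharp_\Lambda$ is a direct sum of finite non-negative matrices. Its gap $E_1^\sharp(\Lambda)$ above the kernel is therefore the infimum of its nonzero eigenvalues.

Throughout, $r:=|\lambda|^2/2$, and $\theta\in(0,1)$ is the smaller root of
\begin{equation}\label{eq:theta}
\theta^2-(3+r)\theta+2=0 .
\end{equation}
The two roots have product $2$ and sum $3+r$, so $\theta\ge 2/(3+r)$. We also set
\[
\Gamma^\per:=1+|\lambda|^2+\frac{3}{4\kappa},\qquad \Gamma^\obc:=\Gamma^\per+\frac{\kappa+1}{2\kappa|\lambda|^2}.
\]

\begin{theorem}[Gap of the Open Chain]\label{thm:obc}
For all $\kappa>0$, $\lambda\ne0$ and $L\ge7$,
\[
E_1^\obc(\Lambda)\ge\min\{1/\Gamma^\obc,\;2\kappa\theta\}.
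\]
\end{theorem}

\begin{theorem}[Gap of the Ring]\label{thm:per}
For all $\kappa>0$, $\lambda\ne0$ and $L\ge7$,
\[
E_1^\per(\Lambda)\ge\min\{1/\Gamma^\per,\;2\kappa\theta\}.
\]
\end{theorem}

Both theorems are proved in Subsection~\ref{sec:proofs}. The second bound has a positive limit as $\lambda\to0$, so it is unaffected by the edge states. The estimates of \cite{WY} are expressed through
\[
\gamma^\per:=\frac14\min\Big\{1,\frac{2\kappa}{\kappa+1},\frac{2\kappa}{1+\kappa|\lambda|^2}\Big\},\qquad
\gamma^\obc:=\frac15\min\Big\{4\gamma^\per,\frac{2\kappa|\lambda|^2}{\kappa+1}\Big\}
\]
and an explicit increasing function $f$, which is recalled in Subsection~\ref{sec:compare}. They follow with their original constants.

\begin{cor}[The Bounds of Warzel and Young]\label{cor:WY}
If $\kappa\ge0$, $\lambda\neq0$ and $f(r)<1/3$, then for every $L\ge7$,
\[
E_1^\obc(\Lambda)\ge\min\Big\{\gamma^\obc,\frac{2\kappa}{3}\big(1-\sqrt{3f(r)}\big)^2\Big\},\qquad
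E_1^\per(\Lambda)\ge\min\Big\{\gamma^\per,\frac{\kappa\big(1-\sqrt{3f(r)}\big)^2}{3(1+|\lambda|^2)}\Big\}.
\]
\end{cor}

This contains Theorems~1.1 and~1.2 of \cite{WY}, which are stated for $L\ge10$ and for $L\to\infty$, respectively.

\subsection{Invariant subspaces and the proof strategy}

We retain the basic idea of \cite{WY}, which is to split the Fock space into an invariant subspace $\cC$ containing the ground states and its complement. The proof then has three steps.
\begin{enumerate}\itemsep0pt
\item The configurations spanning $\cC$ are packings of hard rods. This identifies the Hamiltonian on $\cC$ with the Glauber generator of the hard-core model on paths and cycles (Section~\ref{sec:rods}).
\item A maximum principle for the gradient of an eigenfunction gives the gap $2\kappa\theta$ on $\cC$ (Section~\ref{sec:gap}).
\item One electrostatic estimate gives $H^\sharp_\Lambda\ge1/\Gamma^\sharp$ on $\cC^\perp$ for both boundary conditions (Section~\ref{sec:electro}).
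\end{enumerate}
The main saving is in the second step. In \cite{WY} the gap on $\cC$ requires the martingale method \cite{Nachtergaele}, with explicit ground states, their overlaps and an analysis of $f$, followed by Knabe's criterion \cite{Knabe} for the ring. None of these is needed here.

The ingredients have the following origins. Our rod packings are the tiling configurations of \cite{WY} in another description. The hops used in the third step are also taken from that paper, and only the way they are summed differs. Thin-torus pair-hopping models were related to constrained spin chains in \cite{MBR}. In its quantum form, the hard-core generator is Lesanovsky's Rydberg chain \cite{Lesanovsky}, for which he found the exact excitation energy corresponding to $\theta$. Katsura \cite{Katsura} proved a gap for that chain at small fugacity by Knabe's method.

Our second step is an analytic form of path coupling \cite{BD}. The weight is that of Luby and Vigoda \cite{LV,Vigoda}, and testing an eigenfunction at its steepest point is M.-F.~Chen's argument, see \cite[Theorem~13.1]{LP}. The commutation identity \eqref{eq:comm} also underlies the Bochner argument of \cite{GJMPPS}, which on long paths gives the bound $1-r$. No result from these works is assumed below.

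\section{Rods and their state spaces}\label{sec:rods}

From now on $L\ge7$. A \emph{move} is a pair $(x,\nu)\in\Lambda^\sharp\times\mathbb N_0^\Lambda$. It joins its \emph{squeezed end} $\nu+2\delta_x$ to its \emph{spread end} $\nu+\delta_{x-1}+\delta_{x+1}$. By \eqref{eq:q}, the off-diagonal matrix elements of $H^\sharp_\Lambda$ connect only the two ends of a move.

Given a configuration $\mu$, place an open interval at each occupied site $x$: the \emph{short rod} $(x-1,x+1)$ if $\mu_x=1$, and the \emph{long rod} $(x-2,x+2)$ if $\mu_x\ge2$. The rods lie in $\mathbb R$ for the open chain and in $\mathbb R/L\mathbb Z$ for the ring. We call $\mu$ \emph{admissible} if its rods are pairwise disjoint and $\mu_x\le2$ for all $x\in\Lambda^\sharp$. In that case $e(\mu)=0$. Let $\cC$ be the closed span of the admissible configurations.

A \emph{root} is an admissible configuration $\rho$ with $\rho_x\le1$ on $\Lambda^\sharp$. Its \emph{contact graph} $G(\rho)$ has as vertices the sites $x\in\Lambda^\sharp$ with $\rho_{x-1}=\rho_{x+1}=1$, that is, the points where two short rods touch. Two vertices are adjacent if they are the endpoints of one short rod, that is, if they are at distance two. All degrees are at most two. There are no triangles, as these would require a ring of length six.

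For an independent set $S$ in a finite graph, call a vertex \emph{free} if it is neither in $S$ nor adjacent to $S$, and let $F(S)$ be the set of free vertices. We write $S+y$ and $S-y$ for adding and removing a vertex. The \emph{hard-core generator} with fugacity $r$ acts on functions of independent sets by
\begin{equation}\label{eq:K}
(Kg)(S)=\sum_{y\in S}\big[g(S)-g(S-y)\big]+r\sum_{y\in F(S)}\big[g(S)-g(S+y)\big].
\end{equation}
It is symmetric with respect to the weights $r^{|S|}$, so its eigenvalues are real.

\begin{lem}[Reduction to the Hard-Core Model]\label{lem:rods}
The spaces $\cC$ and $\cC^\perp$ are invariant under $H^\sharp_\Lambda$. Moreover, $\cC$ is an orthogonal sum of finite-dimensional invariant subspaces $\cC(\rho)$, one for each root. On $\cC(\rho)$, the Hamiltonian is similar to $2\kappa K$ for the graph $G(\rho)$.
\end{lem}

\begin{proof}
Suppose that one end of a move $(x,\nu)$ is admissible. If it is the squeezed end, then $\nu_x=0$ because $x\in\Lambda^\sharp$, and $\nu_{x\pm1}=0$ because rods are disjoint. If it is the spread end, disjointness forces both rods at $x\pm1$ to be short and $x$ to be empty. In either case
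\begin{equation}\label{eq:empty}
\nu_{x-1}=\nu_x=\nu_{x+1}=0,
\end{equation}
and the move exchanges the long rod $(x-2,x+2)$ with its two halves. The other end is thus admissible too, which proves the first claim.

Halving all long rods centered in $\Lambda^\sharp$ turns an admissible configuration into a root. Conversely, pairs of touching short rods in a root can be merged simultaneously exactly when no two pairs share a rod. Hence every admissible configuration is uniquely of the form
\[
\rho^S:=\rho+\sum_{x\in S}(2\delta_x-\delta_{x-1}-\delta_{x+1}),\qquad \rho\text{ a root},\quad S\text{ independent in }G(\rho),
\]
and the moves among them are those joining $\rho^S$ to $\rho^{S+x}$ for $x\in F(S)$. So $\cC(\rho):=\operatorname{span}_S|\rho^S\rangle$ is invariant.

For $\psi\in\cC(\rho)$ write $\psi(\rho^S)=z^{|S|}g(S)$ with $z=\lambda/\sqrt2$. By \eqref{eq:q} and \eqref{eq:empty}, the move joining $\rho^S$ to $\rho^{S+x}$ has
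\[
(q_x\psi)(\nu)=\sqrt2\,\psi(\rho^{S+x})-\lambda\,\psi(\rho^S)=\lambda z^{|S|}\big[g(S+x)-g(S)\big].
\]
Its contribution to $q_x^*q_x\psi$ is $\sqrt2$ times this number at $\rho^{S+x}$ and $-\overline\lambda$ times this number at $\rho^S$. These equal $2z^{|S|+1}[g(S+x)-g(S)]$ and $2rz^{|S|}[g(S)-g(S+x)]$, respectively. Summing over moves gives $(H^\sharp_\Lambda\psi)(\rho^S)=2\kappa z^{|S|}(Kg)(S)$.
\end{proof}

\section{Proof of a uniform gap in the rod space}\label{sec:gap}

We now bound the gap of $K$, treating paths, cycles and their disjoint unions at once.

\begin{theorem}[Hard-Core Gap]\label{thm:hc}
On a finite triangle-free graph with degrees at most two, every nonzero eigenvalue of $K$ is at least $\theta$.
\end{theorem}

\begin{proof}
For $x\in F(S)$, set $\nabla_xg(S):=g(S+x)-g(S)$. Let $N_x(S)$ be the set of free neighbors of $x$, and $k_x(S):=|N_x(S)|$. Then $F(S)$ is the disjoint union of $\{x\}$, $N_x(S)$ and $F(S+x)$. Subtracting \eqref{eq:K} at $S$ from \eqref{eq:K} at $S+x$ therefore gives
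\begin{equation}\label{eq:comm}
\begin{split}
\nabla_x(Kg)(S)={}&(1+r)\nabla_xg(S)+r\sum_{v\in N_x(S)}\nabla_vg(S)\\
&+\sum_{y\in S}\big[\nabla_xg(S)-\nabla_xg(S-y)\big]+r\sum_{y\in F(S+x)}\big[\nabla_xg(S)-\nabla_xg(S+y)\big].
\end{split}
\end{equation}
Put $c:=(2-\theta)/r>0$. By \eqref{eq:theta},
\begin{equation}\label{eq:c}
(1+r)c-2=\theta c,\qquad 2-rc=\theta .
\end{equation}

Let $g$ be a real eigenfunction with eigenvalue $E\neq0$. It is not constant, so its gradient does not vanish identically. Choose $S$ and $x\in F(S)$ to maximize $|\nabla_xg(S)|/(c+k_x(S))$, and abbreviate $N=N_x(S)$ and $k=|N|$. After multiplying $g$ by a real constant,
\[
\nabla_xg(S)=c+k,\qquad |\nabla_yg(S')|\le c+k_y(S')\quad\text{for all $S'$ and all $y\in F(S')$}.
\]
Inserting this in \eqref{eq:comm} yields
\begin{equation}\label{eq:max}
E(c+k)\ge(1+r)(c+k)-r\sum_{v\in N}\big[c+k_v(S)\big]-\sum_{y\in S}\big[k_x(S-y)-k\big]+r\sum_{y\in F(S+x)}\big[k-k_x(S+y)\big].
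\end{equation}

The last two sums are easy to count. The vertex $x$ has at most $2-k$ neighbors that are not free. None of them lies in $S$, and each becomes free upon removal of at most one $y\in S$. So the sum over $y\in S$ is at most $2-k$.

The sum over $y\in F(S+x)$ counts the adjacent pairs $(v,y)$ with $v\in N$ and $y\in F(S+x)$. As there are no triangles, every free neighbor of $v$ other than $x$ lies in $F(S+x)$. So this sum equals $\sum_{v\in N}[k_v(S)-1]$.

The terms $k_v(S)$ in \eqref{eq:max} now cancel, and \eqref{eq:c} gives
\[
E(c+k)\ge(1+r)(c+k)-rk(c+1)-(2-k)=\big[(1+r)c-2\big]+(2-rc)k=\theta(c+k).\qedhere
\]
\end{proof}

\section{Proof of the uniform gaps}\label{sec:electro}

\subsection{An electrostatic estimate for both boundary conditions}

It remains to bound the energy on $\cC^\perp$. We express the amplitude of each inadmissible configuration through hopping terms and the amplitude of a configuration with two occupied neighboring sites. We then count how often each term of the energy is used.

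\begin{theorem}[Electrostatic Estimate]\label{thm:electro}
Every finitely supported $\psi\in\cC^\perp$ satisfies $\|\psi\|^2\le\Gamma^\sharp\langle\psi|H^\sharp_\Lambda\psi\rangle$.
\end{theorem}

\begin{proof}
An inadmissible configuration $\mu$ has one of the following defects, where $x\in\Lambda^\sharp$ and $s=\pm1$:
\begin{enumerate}\itemsep0pt
\item[(a)] $e(\mu)\ge1$;
\item[(b)] $\mu_x\ge3$, or $\mu_x=2$ and $\mu_{x+2s}\ge1$;
\item[(c)] $\mu_x=2$ and $\mu_{x+3s}\ge2$;
\item[(d)] $x+s$ is an endpoint of the open chain, $\mu_{x+s}\ge2$ and $\mu_{x-s}=1$.
\end{enumerate}
Indeed, if (a) and (b) fail, then $\mu\le2$ on $\Lambda^\sharp$, so two rods overlap. Their centers are at distance two or three. At distance three, both rods are long and at least one center lies in $\Lambda^\sharp$, which gives (c). At distance two, some rod is long, and the failure of (b) forces every long rod of the pair to sit at an endpoint. This gives (d).

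For each inadmissible $\mu$, take the first case that applies and fix a choice of $x$ and $s$. In cases (b)--(d) we then have $e(\mu)=0$. We construct a configuration $\eta$, a \emph{marked bond} with both sites occupied in $\eta$, and a decomposition
\[
\psi(\mu)=u(\mu)+t(\mu),
\]
in which $u(\mu)$ is a multiple of $\psi(\eta)$. Below, arrows are moves. The symbols $Q$ and $Q'$ denote the values \eqref{eq:q} of the first and second move.

\textit{Case (a):} Take $\eta=\mu$, mark any bond with both sites occupied, and set $u(\mu)=\psi(\mu)$ and $t(\mu)=0$.

\textit{Case (b):} On the sites $x-1,x,x+1$, use $\mu=(0,m,0)\to\eta=(1,m-2,1)$, where $m\ge2$. Mark $\{x,x+1\}$ if $m\ge3$, and $\{x+s,x+2s\}$ if $m=2$. Since $Q=\sqrt{m(m-1)}\,\psi(\mu)-\lambda\psi(\eta)$, we set
\[
u(\mu)=\frac{\lambda\,\psi(\eta)}{\sqrt{m(m-1)}},\qquad t(\mu)=\frac{Q}{\sqrt{m(m-1)}}.
\]

\textit{Case (c):} On the sites $x-s,x,\dots,x+3s$, use
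\[
\mu=(0,2,0,0,m)\to\mu'=(1,0,1,0,m)\to\eta=(1,0,0,2,m-1),\qquad m\ge2,
\]
and mark $\{x+2s,x+3s\}$. Here $Q=\sqrt2\,\psi(\mu)-\lambda\psi(\mu')$ and $Q'=\sqrt2\,\psi(\eta)-\lambda\sqrt m\,\psi(\mu')$. Eliminating $\psi(\mu')$, we set
\[
u(\mu)=\frac{\psi(\eta)}{\sqrt m},\qquad t(\mu)=\frac{Q}{\sqrt2}-\frac{Q'}{\sqrt{2m}}.
\]

\textit{Case (d):} On the sites $x-s,x,x+s$, use $\mu=(1,0,m)\to\eta=(0,2,m-1)$, where $m\ge2$, and mark $\{x,x+s\}$. Since $Q=\sqrt2\,\psi(\eta)-\lambda\sqrt m\,\psi(\mu)$, we set
\[
u(\mu)=\frac{\sqrt2\,\psi(\eta)}{\lambda\sqrt m},\qquad t(\mu)=-\frac{Q}{\lambda\sqrt m}.
\]

Let $\varepsilon:=1/(2|\lambda|^2)$ for the open chain, and $\varepsilon:=0$ for the ring, where (d) does not occur.

\textit{The bound on $u$.} Fix $\eta$ and a bond $\{y,y+1\}$ with $p:=\eta_y\eta_{y+1}\ge1$. Consider all $\mu$ that lead to $\eta$ with this marked bond.
\begin{itemize}\itemsep0pt
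\item Case (a) supplies at most one, with $|u(\mu)|^2=|\psi(\eta)|^2$.
\item In case (b), $\mu$ is determined by $x\in\{y-1,y,y+2\}$. The choice $x=y-1$ requires $\eta_{y-1}=0$, whereas $x=y$ requires $\eta_{y-1}=1$. So there are at most two, each with $|u(\mu)|^2\le\frac12|\lambda|^2|\psi(\eta)|^2$.
\item Case (c) supplies at most one for each $s$, with $|u(\mu)|^2\le\frac12|\psi(\eta)|^2$.
\item Case (d) supplies at most one, with $|u(\mu)|^2\le2\varepsilon|\psi(\eta)|^2$.
\end{itemize}
The last two cases occur only if $p\ge2$. The total is therefore at most $(1+|\lambda|^2+\varepsilon)\,p\,|\psi(\eta)|^2$. Summing over $\eta$ and the bonds gives
\begin{equation}\label{eq:u}
\|u\|^2\le(1+|\lambda|^2+\varepsilon)\,V[\psi].
\end{equation}

\textit{The bound on $t$.} We have $|t(\mu)|^2\le\frac12|Q|^2$ in case (b) and $|t(\mu)|^2\le\varepsilon|Q|^2$ in case (d). In case (c), Cauchy--Schwarz gives $|t(\mu)|^2\le\frac34(|Q|^2+|Q'|^2)$.

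Any move $(y,\nu)$ is used at most once in cases (b) and (c) together. If its squeezed end has $e=0$, it can only be a first move, and $\mu$ is that end. Otherwise it can only be the second move in (c). Then $s$ is the unique sign with $\nu_{y+s}\ge1$, and this determines $\mu$. A move is also used at most once in case (d), where $\mu$ is its spread end. Hence
\begin{equation}\label{eq:t}
\|t\|^2\le\big(\tfrac34+\varepsilon\big)\,T[\psi].
\end{equation}

Finally, the triangle inequality, \eqref{eq:u}, \eqref{eq:t} and Cauchy--Schwarz yield
\[
\|\psi\|^2\le(\|u\|+\|t\|)^2\le\Big(1+|\lambda|^2+\varepsilon+\frac{3/4+\varepsilon}{\kappa}\Big)\big(V[\psi]+\kappa T[\psi]\big)=\Gamma^\sharp\langle\psi|H^\sharp_\Lambda\psi\rangle.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:obc} and~\ref{thm:per}}\label{sec:proofs}

By Lemma~\ref{lem:rods} and conservation of the particle number, a nonzero eigenvalue of $H^\sharp_\Lambda$ has an eigenvector either in some $\cC(\rho)$ or in a fixed-particle-number sector of $\cC^\perp$. In the first case it is at least $2\kappa\theta$ by Theorem~\ref{thm:hc}. In the second it is at least $1/\Gamma^\sharp$ by Theorem~\ref{thm:electro}.\qed

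\subsection{Proof of Corollary~\ref{cor:WY}}\label{sec:compare}

Only a comparison of constants is needed. For $\kappa=0$ the claimed bounds are zero, so let $\kappa>0$. From $\Gamma^\per\le1+2\cdot\frac{1+\kappa|\lambda|^2}{2\kappa}$ and the definitions of $\gamma^\sharp$, we read off
\[
\Gamma^\per\le\frac{3}{4\gamma^\per},\qquad \Gamma^\obc\le\frac{4}{5\gamma^\obc}.
\]
Thus $1/\Gamma^\sharp\ge\gamma^\sharp$. Since $3\theta\ge6/(3+r)$, it now suffices to show that
\begin{equation}\label{eq:f}
\big(1-\sqrt{3f(r)}\big)^2\le\frac{6}{3+r}\qquad\text{whenever } f(r)<1/3.
\end{equation}

This is clear for $r\le3$, so assume $r>3$. The function in \cite[Theorem~3.2]{WY} is
\[
f(r)=\sup_{n\ge4}\;r\beta_n\beta_{n-2}\Big(\frac{[1-\beta_{n-1}(1+r)]^2}{1+2r}+R_n\Big),\qquad
\beta_n=\frac{b_+^n-b_-^n}{b_+^{n+1}-b_-^{n+1}},\quad b_\pm=\frac{1\pm\sqrt{1+4r}}{2},
\]
with an explicit term $R_n\ge0$, which we discard. The limit $\beta:=\lim_n\beta_n=1/b_+\in(0,1)$ satisfies $r\beta^2=1-\beta$. Hence $1-\beta(1+r)=-r\beta(1-\beta)$, and letting $n\to\infty$ gives
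\[
f(r)\ge\frac{r(1-\beta)^4}{1+2r}\ge\frac{(1-\beta)^4}{3}.
\]
Therefore $0<1-\sqrt{3f(r)}\le2\beta$. As $\beta^{-2}=r+\beta^{-1}\ge r+1$, the left side of \eqref{eq:f} is at most $4/(1+r)$. For $r>3$ this is less than $6/(3+r)$.\qed

\section{Edge and excited states}

The proofs are complete. We close with two examples that show how accurate the bounds are.

On the open chain, consider the edge configurations $2010\ldots0$ and $1200\ldots0$ from \cite{WY}. They span an invariant subspace of $\cC^\perp$. The vector
\[
\psi=|2010\ldots0\rangle+\frac{\kappa\lambda}{\kappa+1}\,|1200\ldots0\rangle
\]
has $\|\psi\|\ge1$ and $\langle\psi|H^\obc_\Lambda\psi\rangle=2\kappa|\lambda|^2/(\kappa+1)$. Together with Theorem~\ref{thm:obc}, this shows that for fixed $\kappa$, uniformly in $L\ge7$,
\[
E_1^\obc(\Lambda)=\frac{2\kappa|\lambda|^2}{\kappa+1}+\mathcal O(|\lambda|^4)\qquad\text{as }\lambda\to0 .
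\]

On a ring with $L\ge8$ divisible by four, the contact graph of the root $1010\ldots10$ is an even cycle. Label its vertices by $j\in\mathbb Z/(L/2)\mathbb Z$ and set
\[
g(S)=\sum_{j\in S}(-1)^j\big(c+2-\mathbf 1[j+2\in S]\big).
\]
Then $\nabla_jg(S)=(-1)^j(c+k_j(S))$, and every estimate applied to \eqref{eq:comm} in the proof of Theorem~\ref{thm:hc} is an equality, up to the overall sign $(-1)^j$. So $Kg-\theta g$ is constant, and adding a suitable constant to $g$ gives an eigenfunction with eigenvalue $\theta$. This recovers the excitation of \cite{Lesanovsky}. For such $L$, Theorem~\ref{thm:per} thus determines the gap exactly,
\[
E_1^\per(\Lambda)=2\kappa\theta\qquad\text{whenever }2\kappa\theta\,\Gamma^\per\le1 .
\]
The condition holds, for example, if $|\lambda|^2>4/3$ and $\kappa$ is sufficiently small.

\end{document}
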